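\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sB}{\mathsf{b}}
\DeclareMathOperator{\tr}{tr}

\title{Microlocal energy of convex cut-offs and the critical dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Weyl quantization of the indicator function of an arbitrary convex subset of the phase space $\R^{2d}$. For $d\geqslant3$, the largest energy that such a cut-off can send from a Gaussian to distance $R$ is shown to be $R^{2d-6}(\log R)^{-2}$, up to a power of $\log\log R$. Consequently, convex cut-offs map Gaussians, and all of Feichtinger's algebra, into $L^2$ with a universal bound if and only if $d\leqslant 3$. The case $d=3$ is critical and is decided by the logarithm, which comes from a quantitative Frobenius theorem for the creases of a convex set.
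\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

In the microlocal partition of energy of Delort \cite{Delort} and Yang \cite{Yang}, a dispersive wave is measured by applying to it the quantization of a discontinuous function on phase space, such as $\one_{|x|>|tP'(\xi)|}$. One must first know that the truncated wave has finite energy, with a bound independent of time. Yang proves such bounds for cut-offs built from radial convex or concave symbols $P$. He also points to the general question behind them: for which sets $E\subset\R^{2d}$ is the quantization of $\one_E$ bounded?

In the Weyl quantization, this is a question about the Wigner distribution
$$ W(f,g)(x,\xi)=\frac1{(2\pi)^d}\int e^{-iy\cdot\xi}f\Big(x+\frac y2\Big)\overline{g\Big(x-\frac y2\Big)}\,dy , $$
since $A_E:=\operatorname{Op}^w(\one_E)$ is defined by $\langle A_Ef,g\rangle=\int_EW(f,g)$. Flandrin \cite{Flandrin} conjectured that $A_E\leqslant1$ for convex $E$. This is true for discs \cite{Flandrin} and Euclidean balls \cite{LO}, but false for squares \cite{DDL}. What remains is the \emph{weak Flandrin conjecture} of Lerner \cite[Conjecture 8.4.2]{Lerner}. Its two-sided form in dimension $d$ reads
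\begin{equation}\tag{F}\label{F}
\Big|\int_EW(f,g)\Big|\leqslant C_d\|f\|_{L^2}\|g\|_{L^2}\qquad\text{for all convex }E\subset\R^{2d}.
\end{equation}
For $d=1$, Lerner obtained the constant $\sqrt{N/2}$ for polygons with $N$ sides, and Bennett, Guti\'errez, Nakamura and Oliveira \cite{BGNO} obtained $C_\eta|E|^\eta$ for small $\eta>0$. Trapasso \cite{Trapasso} has recently proved \eqref{F} for $d=1$. He also gives a heuristic argument, based on the interference of coherent states, which suggests that \eqref{F} fails for $d\geqslant4$.

In this paper we settle \eqref{F} in every dimension when $f$ is a Gaussian and $g$ is arbitrary, and we find the rate at which it fails in high dimension. Nothing is assumed on $E$ except convexity.

\subsection{Main results}

Let $\varphi_0(y)=\pi^{-d/4}e^{-|y|^2/2}$ and, for $z=(x,\xi)$, let $\varphi_z(y)=e^{iy\cdot\xi}\varphi_0(y-x)$. Recall that $\|u\|_{L^2}^2=(2\pi)^{-d}\int|\langle u,\varphi_z\rangle|^2dz$. The energy which the cut-off sends to distance $R$ is therefore
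$$ \mathcal E(E,R):=\frac1{(2\pi)^d}\int_{R\leqslant|z|\leqslant2R}|\langle A_E\varphi_0,\varphi_z\rangle|^2\,dz. $$

\begin{theorem}\label{thm_main}
Let $d\geqslant3$. There are $c,C,R_0>0$, depending only on $d$, such that the following holds for $R\geqslant R_0$.

(i) Every convex set $E\subset\R^{2d}$ satisfies
$$ \mathcal E(E,R)\leqslant C\,\frac{R^{2d-6}}{(\log R)^2}\,(\log\log R)^6. $$

(ii) Some convex set $E$, contained in the ball of radius $CR$ centered at zero, satisfies
$$ \mathcal E(E,R)\geqslant c\,\frac{R^{2d-6}}{(\log R)^2}. $$
\end{theorem}

For $d=3$ no power of $R$ is left, but the bound (i) is still summable over dyadic $R$. This gives the dichotomy below. We write $\|f\|_{M^1}=\int|\langle f,\varphi_z\rangle|\,dz$ for the norm of Feichtinger's algebra, which contains the Schwartz class. A Gaussian is a function $e^{-Q}$, where $Q$ is a complex quadratic polynomial whose quadratic part has positive definite real part.

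\begin{theorem}\label{thm_dich}
(i) If $d\leqslant3$, there is an absolute constant $C$ such that, for every convex $E\subset\R^{2d}$,
$$ \|A_Ef\|_{L^2}\leqslant C\|f\|_{L^2}\quad\text{for every Gaussian }f,\qquad \|A_Ef\|_{L^2}\leqslant C\|f\|_{M^1}\quad\text{for every }f\in M^1. $$

(ii) If $d\geqslant4$ and $R$ is large, the ball of radius $R$ contains a convex set $E$ with
$$ \|A_E\|_{\mathcal L(L^2)}\geqslant\|A_E\varphi_0\|_{L^2}\geqslant c\,\frac{R^{d-3}}{\log R}. $$
\end{theorem}

Since the Schr\"odinger flow preserves the class of convex cut-offs, we obtain a bound on truncated energies.

\begin{corollary}\label{cor}
If $d\leqslant3$, then $\|A_Ee^{it\Delta/2}u_0\|_{L^2}\leqslant C\|u_0\|_{M^1}$ for all $t\in\R$ and all convex $E$.
\end{corollary}

\begin{remark}
These results fall short of \eqref{F} itself. We do not prove it for arbitrary $f\in L^2$ when $d=2$ or $3$, and for $d\geqslant 4$ we do not prove that $R^{d-3}/\log R$ is the order of the full operator norm. Theorem \ref{thm_main}(ii) shows that a proof of \eqref{F} for $d=3$ would have only a logarithm to spare.
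\end{remark}

\subsection{Origin of the logarithm}

This discussion is heuristic and is not used later. Up to a dilation, $\langle A_E\varphi_0,\varphi_z\rangle$ is the Fourier transform of a unit piece of $E$ around $z$, at a frequency of size $R$. A crease of $\partial E$ has codimension two in $\R^{2d}$. If its angle is $\epsilon$, it produces a coefficient of size $\epsilon R^{-2}$, provided that it is tangent at $z$ to the hyperplane symplectically orthogonal to $z$. A convex set has room for $1/\epsilon$ such creases, each meeting $R^{2d-2}$ unit cells. The resulting energy is $\epsilon R^{2d-6}$.

These hyperplanes come from a contact structure, so no crease is tangent to them everywhere. By the constructions of Alberti \cite{Alberti} and Balogh \cite{Balogh}, however, a rough surface can be tangent to a non-integrable distribution on a large set; see \cite{AMM} for recent results. Tangency at resolution $1/R$ on a fixed fraction of a crease costs a curvature of order $(\log R)^2$, and convexity allows this only for $\epsilon\lesssim(\log R)^{-2}$.

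\subsection{Plan of this paper}

Section \ref{s_red} reduces the upper bound to an estimate for an oscillatory integral with convex phase in $\R^4$, and derives Theorem \ref{thm_dich} and Corollary \ref{cor}. That estimate is proved in Section \ref{s_osc}. The sets of Theorem \ref{thm_main}(ii) are built in Section \ref{s_low}. Appendix \ref{s_app} contains the lemmas on convex functions, among them the quantitative Frobenius theorem (Lemma \ref{l_frob}).

\subsection{Notations and conventions}

- In any even dimension, $J(x,\xi)=(-\xi,x)$ and $\sigma(z,w)=Jz\cdot w$.

- $\B(z,r)$ is the closed ball and $|T|$ is the Lebesgue measure of $T$.

- The constants $c,C$ and those implicit in $\lesssim$, $\sim$, $O(\cdot)$ depend only on $d$, unless stated otherwise.

- We use the resolution of the identity by the $\varphi_z$ and the symplectic covariance of the Weyl quantization \cite{Folland}: to each affine symplectic map $\kappa$ corresponds a unitary operator $U$ with $U^*A_EU=A_{\kappa^{-1}E}$. Every normalized Gaussian equals $U\varphi_0$ for some such $U$.

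\section{Reduction to an oscillatory integral}\label{s_red}

Set
$$ \T a(z):=\int a(w)\,e^{-|w-z|^2/2+i\sigma(z,w)}\,dw,\qquad \mathcal F(E,R):=\int_{R\leqslant|z|\leqslant2R}|\T\one_E(z)|^2dz. $$
Up to a unimodular factor depending on $z$, $W(\varphi_0,\varphi_z)(w)$ equals $\pi^{-d}e^{-|w-z/2|^2+i\sigma(z,w)}$. Hence $\mathcal E(E,R)=c_d\,\mathcal F(\sqrt2E,R/\sqrt2)$, and it is enough to prove Theorem \ref{thm_main} for $\mathcal F$. We deduce the upper bound from the following statement.

\begin{proposition}\label{p_key}
Let $\lambda$ be large and $K=\log\lambda$. Let $\Phi$ be a convex $\lambda$-Lipschitz function on $\R^4$, and let $\omega$ be supported in $\B(0,1)$ with $\|\omega\|_{C^2}\leqslant1$. Then
$$ I(Z):=\int_{\R^4}e^{i\Phi(Y)+i\sigma(Z,Y)}\omega(Y-Z)\,dY\qquad\text{satisfies}\qquad\int_{|Z|\leqslant\lambda}|I|^2dZ\lesssim\lambda\,\frac{(\log K)^6}{K^2}. $$
\end{proposition}

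\begin{proof}[Proof of Theorem \ref{thm_main}(i)]
\emph{Step 1: Lipschitz epigraphs.} For a convex set $E$ and a vector $v$, inspection of each line parallel to $v$ gives
$$ \one_E=\one_{E+\R_+v}+\one_{E-\R_+v}-\one_{E+\R v}. $$
Apply this successively to the $2d$ coordinate vectors. Then $\one_E$ becomes a signed sum of $3^{2d}$ indicator functions of convex sets, each stable under addition of an orthant. So we may assume that $E$ itself has this property. We also assume $E\neq\emptyset,\R^{2d}$, since $\T1=(2\pi)^de^{-|z|^2/2}$.

Fix a basis of unit vectors in the interior of the orthant. For each vector $v$ of this basis, $E$ is, up to a null set, the epigraph in the direction $v$ of a convex $C$-Lipschitz function. Moreover, every $z$ satisfies $|\sigma(z,v)|\geqslant c|z|$ for one of these vectors. The unitary group preserves $\sigma$ and the norm, so we may use coordinates $w=(s,\tau,Y)$, $z=(r,\rho,Z)$, with $Y,Z\in\R^{2d-2}$, in which
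\begin{equation}\label{e_coord}
\sigma(z,w)=r\tau-\rho s+\sigma(Z,Y),\qquad E=\{\tau>\phi(s,Y)\}.
\end{equation}
It remains to bound the integral of $|\T\one_E|^2$ over $\Omega=\{|z|\leqslant2R,\ |r|\geqslant cR\}$.

\emph{Step 2: integration in $\tau$.} Let $g=e^{-|\cdot|^2/2}$ in any dimension, and put
$$ \mathcal I[\Phi](Z):=\int e^{i\Phi(Y)+i\sigma(Z,Y)}g(Y-Z)\,dY. $$
In one variable write $g=g_1+g_2$, where $\hat g_1$ is a smooth truncation of $\hat g$ to $|k|\leqslant cR/2$ and $\|g_2\|_{L^1}=O(R^{-10d})$. For $|r|\geqslant cR$,
$$ \int_\phi^\infty g_1(\tau-\rho)e^{ir\tau}d\tau=\frac i{2\pi}\int\hat g_1(k)e^{-ik\rho}\,\frac{e^{i(r+k)\phi}}{r+k}\,dk. $$
Therefore, on $\Omega$,
$$ \T\one_E(z)=\frac i{2\pi}\iint e^{-i\rho(s+k)}g(s-r)\hat g_1(k)\,\frac{\mathcal I[(r+k)\phi(s,\cdot)](Z)}{r+k}\,ds\,dk+O(R^{-10d}). $$
We use Plancherel's theorem in $\rho$ and the Cauchy--Schwarz inequality in $k$, and then integrate in $r$ and $Z$. This gives
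\begin{equation}\label{e_red}
\int_\Omega|\T\one_E|^2\lesssim R^{-1}\sup_\Phi\int_{|Z|\leqslant2R}|\mathcal I[\Phi]|^2dZ+R^{-1},
\end{equation}
where $\Phi$ runs over convex or concave $CR$-Lipschitz functions on $\R^{2d-2}$. Complex conjugation and the reflection $(x,\xi)\mapsto(x,-\xi)$ reduce the concave case to the convex one.

\emph{Step 3: four variables.} Split $\R^{2d-2}=\R^4\times\R^{2d-6}$ into symplectic subspaces. Then
$$ |\mathcal I[\Phi](Z',Z'')|^2\lesssim\int g(Y''-Z'')\,|\mathcal I[\Phi(\cdot,Y'')](Z')|^2dY''. $$
So the supremum in \eqref{e_red} is at most $CR^{2d-6}$ times the same supremum in $\R^4$.

In $\R^4$, take a smooth partition of unity $\sum_k\beta(\cdot-k)=1$, where $k$ runs over a lattice and $\beta$ is supported in $\B(0,1)$. Then $\mathcal I[\Phi](Z)$ is a sum, with unimodular coefficients, of the integrals $I(Z+k)$ associated with the windows
$$ \omega_k(Y)=g(Y+k)\beta(Y)e^{-i\sigma(k,Y)},\qquad\|\omega_k\|_{C^2}\lesssim e^{-|k|^2/4}. $$
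The terms with $|k|>R$ are negligible. To the others we apply Proposition \ref{p_key} with $\lambda=CR$. Inserting the result in \eqref{e_red} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_dich} and Corollary \ref{cor}]
Let $d=3$. Since $|\T\one_E|\leqslant(2\pi)^3$ and $\sum_jj^{-2}(\log j)^6<\infty$, summing Theorem \ref{thm_main}(i) over $R=2^j$ gives $\|A_E\varphi_0\|_{L^2}\leqslant C$. For $d<3$ we apply this to $E\times\R^{6-2d}$, whose cut-off is $A_E\otimes\mathrm{Id}$.

The class of convex sets is invariant under affine symplectic maps, so the bound extends to all Gaussians. The estimate on $M^1$ then follows from $f=(2\pi)^{-d}\int\langle f,\varphi_z\rangle\varphi_z\,dz$. The corollary follows by covariance, since $e^{it\Delta/2}$ corresponds to a linear symplectic map. Finally, Theorem \ref{thm_dich}(ii) is a consequence of Theorem \ref{thm_main}(ii).
\end{proof}

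\section{$L^2$ estimate of the oscillatory integral}\label{s_osc}

This section contains the proof of Proposition \ref{p_key}. All integrals in $Z$ are taken over $|Z|\leqslant\lambda$. By approximation, we assume that $\Phi$ is smooth and that $M:=D^2\Phi$ is positive definite. Put
$$ \theta(Y):=\nabla\Phi(Y)+JY,\qquad\theta_Z(Y):=\nabla\Phi(Y)+JZ. $$
Thus $\theta_Z$ is the gradient of the phase $\Psi=\Phi(Y)+\sigma(Z,Y)$. On $\B(Z,1)$ we have $|\theta_Z|\leqslant 2\lambda$ and $|\theta_Z-\theta|\leqslant1$.

We insert a smooth dyadic partition of unity in $\theta_Z$ and write $I=I_0+\sum_\mu I_\mu$. Here $I_0$ is the part where $|\theta_Z|\lesssim\lambda^{1/5}$, the parameter $\mu\in[\lambda^{1/5},4\lambda]$ is dyadic, and $I_\mu$ has the extra factor $\chi(\theta_Z/\mu)$ with $\chi$ supported in $\frac12\leqslant|\cdot|\leqslant2$. By Lemma \ref{l_mon}(i),
\begin{equation}\label{e_I0}
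\int|I_0|^2dZ\lesssim\int|I_0|\,dZ\lesssim\lambda^{4/5}.
\end{equation}

Fix $\mu$ and let
$$ S:=\{|Y|\leqslant2\lambda:\ \mu/4\leqslant|\theta(Y)|\leqslant4\mu\},\qquad S(Z):=S\cap\B(Z,1). $$
For symmetric matrices $N$ with $1\leqslant N\leqslant\lambda^{1/10}$, we define
$$ \sB(Z):=\frac1{\mu^2}\int_{S(Z)}\tr M\,dY,\qquad\sa_N(Z):=\int_{S(Z)}\frac{\tr(NM)}{N\theta\cdot\theta}\,dY,\qquad\sa:=\inf_N\sa_N. $$
The choice $N=1$ and Lemma \ref{l_mon} give
\begin{equation}\label{e_basic}
\sa\lesssim\sB\lesssim\mu^{-1},\qquad\int\sB\,dZ\lesssim\lambda\mu,\qquad|S|\lesssim\mu^4.
\end{equation}
In particular $\int\sa\sB\lesssim\lambda$, and our task is to gain logarithms over this bound.

\begin{proposition}\label{p_ab}
With the notations above,

(i) $\int|I_\mu|^2\lesssim\int\sa\sB+\lambda^{4/5}$;

(ii) if $\mu\leqslant\lambda K^{-28}$, then $\int\sa\sB\lesssim\lambda K^{-4}$;

(iii) if $\mu>\lambda K^{-28}$, then $\int\sa\sB\lesssim\lambda K^{-2}(\log K)^4$.
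\end{proposition}

There are $O(K)$ values of $\mu$ in case (ii) and $O(\log K)$ in case (iii). Thus Proposition \ref{p_key} follows from \eqref{e_I0}, Proposition \ref{p_ab} and the triangle inequality in $L^2$.

\subsection{Integration by parts}

\begin{proof}[Proof of Proposition \ref{p_ab}(i)]
Let $q(\theta)=N\theta\cdot\theta$ and $V(\theta)=\chi(\theta/\mu)N\theta/q(\theta)$, so that $V(\theta)\cdot\theta=\chi(\theta/\mu)$. Integration by parts gives
\begin{equation}\label{e_ibp}
I_\mu(Z)=i\int e^{i\Psi}\tr\big(DV(\theta_Z)M\big)\,\omega(Y-Z)\,dY+i\int e^{i\Psi}V(\theta_Z)\cdot\nabla\omega(Y-Z)\,dY.
\end{equation}
Both integrands are supported in $S(Z)$, where $q(\theta_Z)\sim q(\theta)$. Since $|M^{1/2}N\theta|^2\leqslant q\tr(NM)$, we have
$$ |\tr(DV\,M)|\lesssim\frac{\tr(NM)}q+\Big(\frac{\tr M}{\mu^2}\Big)^{1/2}\Big(\frac{\tr(NM)}q\Big)^{1/2}. $$
So the first term of \eqref{e_ibp} is $O(\sa_N+\sqrt{\sa_N\sB})$.

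In the second term we integrate by parts again, along $\theta_Z/|\theta_Z|^2$. As $|V|+\mu|DV|\lesssim\lambda^{1/10}/\mu$, this term is bounded by a multiple of
$$ \mathsf r(Z):=\lambda^{1/10}\big(\mu^{-1}\sB(Z)+\mu^{-2}|S(Z)|\big), $$
which does not depend on $N$. Taking the infimum in $N$ gives $|I_\mu|\lesssim\sqrt{\sa\sB}+\mathsf r$. By \eqref{e_basic}, $\int\mathsf r^2\lesssim\lambda^{1/5}(\lambda\mu^{-2}+1)\lesssim\lambda^{4/5}$.
\end{proof}

\subsection{Study of small $\mu$}

\begin{proof}[Proof of Proposition \ref{p_ab}(ii)]
Let $e$ be the unit vector along a diameter of $S$, and complete it to an orthonormal basis $e,Je,f,Jf$. By Lemma \ref{l_tri}, $S$ has width $O(\mu)$ in the direction $Je$. In every direction its width is at most $4\lambda$.

Put $\epsilon=K^{-4}$. Let $N$ have the eigenvalue $\epsilon^{-6}$ on $e$, the eigenvalue $\epsilon^{-2}$ on $f$ and $Jf$, and the eigenvalue $1$ on $Je$. With $\theta_1=\theta\cdot e$ and $\theta_2=(\theta\cdot f,\theta\cdot Jf)$, we have on $S$
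$$ q\gtrsim\mu^2+\epsilon^{-6}\theta_1^2+\epsilon^{-2}|\theta_2|^2. $$
We apply Lemma \ref{l_mon}(iii) to each vector of the basis:
\begin{align*}
\epsilon^{-6}\int_S\frac{Me\cdot e}q&\lesssim\epsilon^{-6}\mu^{-2}\cdot\mu^3\cdot\mu,\\
\epsilon^{-2}\int_S\frac{Mf\cdot f+MJf\cdot Jf}q&\lesssim\epsilon^{-2}\lambda\mu^2\int_\R\frac{d\theta_1}{\mu^2+\epsilon^{-6}\theta_1^2}\lesssim\epsilon\lambda\mu,\\
\int_S\frac{MJe\cdot Je}q&\lesssim\lambda\mu\int_{|\theta_2|\leqslant4\mu}\frac{\epsilon\,d\theta_2}{\mu|\theta_2|}\lesssim\epsilon\lambda\mu.
\end{align*}
Hence $\int\sa\sB\lesssim\mu^{-1}\int\sa_N\lesssim\epsilon^{-6}\mu+\epsilon\lambda\lesssim\lambda K^{-4}$.
\end{proof}

\subsection{Study of large $\mu$}

From now on $\lambda K^{-28}<\mu\leqslant4\lambda$. We set $\varrho=K^{32}$ and write $\lessapprox$ for inequalities which hold up to a factor $K^C$. We first show that, near the points $Z$ which matter, $\theta$ stays close to a line through the origin.

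\begin{lemma}\label{l_rank}
Outside a set of points $Z$ whose contribution to $\int\sa\sB$ is $O(\lambda K^{-2})$, we have $\sB(Z)>K^{-2}/\mu$, and there is a unit vector $\nu$ such that the orthogonal projection $\Pi$ onto $\nu^\perp$ satisfies
\begin{equation}\label{e_rank}
\int_{\B(Z,1)}\tr(\Pi M)\leqslant3\lambda^{2/3},\qquad|\Pi\theta|\leqslant2\lambda^{0.99}\quad\text{on }\B(Z,\varrho).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{e_basic}, the points where $\sB\leqslant K^{-2}/\mu$ contribute $O(\lambda K^{-2})$.

Let $\beta$ be a smooth function with $\one_{\B(0,3\varrho)}\leqslant\beta\leqslant\one_{\B(0,4\varrho)}$. Then $\Phi*\beta$ is strictly convex, its gradient is $\lessapprox\lambda$, and its Hessian $\bar M(Z)$ dominates $\int_{\B(Z,3\varrho)}M$. The integral of a principal $2\times2$ minor of $\bar M$ over the corresponding coordinate plane is the area of a gradient image, hence $\lessapprox\lambda^2$. The second largest eigenvalue $m_2$ of $\bar M$ therefore satisfies $\int m_2^2\,dZ\lessapprox\lambda^4$. The set $\{m_2>\lambda^{2/3}\}$ has measure $\lessapprox\lambda^{8/3}$, so it contributes $\lessapprox\lambda^{2/3}$, and we discard it.

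For the remaining $Z$, let $\nu$ be an eigenvector for the largest eigenvalue of $\bar M(Z)$. The first bound in \eqref{e_rank} then holds, even on $\B(Z,3\varrho)$. Let $e\perp\nu$ be a unit vector. Since $|Me|^2\leqslant(\tr M)\,Me\cdot e$ and $\int_{\B(Z,3\varrho)}\tr M\lessapprox\lambda$, we have $\int_{\B(Z,3\varrho)}|Me|\lessapprox\lambda^{5/6}$. By Poincar\'e's inequality, $\partial_e\Phi$ is within $\lessapprox\lambda^{5/6}$ of its mean $c_e$ in $L^1(\B(Z,3\varrho))$. The function
$$ D(Y):=\Phi(Y+e)-\Phi(Y)-c_e $$
is thus $2\lambda$-Lipschitz, with norm $\lessapprox\lambda^{5/6}$ in $L^1(\B(Z,2\varrho))$. It follows that $|D|^5\lambda^{-4}\lessapprox\lambda^{5/6}$ on $\B(Z,\varrho+1)$. By convexity, $D(Y-e)\leqslant\partial_e\Phi(Y)-c_e\leqslant D(Y)$. So the oscillation of $\Pi\theta$ on $\B(Z,\varrho)$ is $\lessapprox\lambda^{29/30}$.

If $|\Pi\theta(Z)|\leqslant\lambda^{0.99}$, the second bound in \eqref{e_rank} follows. Otherwise, take $N=1-\Pi+\lambda^{0.04}\Pi$. Then $q\gtrsim\lambda^{2.02}$ on $\B(Z,1)$ and $\int_{S(Z)}\tr(NM)\lesssim\lambda$. Thus $\sa(Z)\lesssim\lambda^{-1.02}$, and by \eqref{e_basic} these points contribute $O(\lambda^{0.98})$.
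\end{proof}

Let $\mathcal Z_\epsilon$ be the set of points $Z$ retained by Lemma \ref{l_rank} for which $\epsilon<\mu\sB(Z)\leqslant2\epsilon$. We need $O(\log K)$ dyadic values of $\epsilon$, all in $[K^{-2}/2,C]$.

Given a unit vector $e$ and $0<\eta\leqslant\frac12$, we say that $Y$ is \emph{$(\eta,e)$-aligned} if there are $\alpha\in\{1-\eta,1+\eta\}$ and $Y'\in Y+\R e$ such that
\begin{equation}\label{e_al}
\theta(Y')\cdot e=\alpha\,\theta(Y)\cdot e,\qquad|\theta(Y')-\alpha\theta(Y)|\leqslant\lambda^{0.995}.
\end{equation}
This is the form which the tangency of a crease takes in our setting.

\begin{lemma}\label{l_al}
There is an absolute constant $c_1>0$ with the following property. If $Z\in\mathcal Z_\epsilon$, $Y\in S(Z)$ and $|\theta(Y)\cdot e|\geqslant\mu K^{-31}$, then $Y$ is $(c_1\epsilon,e)$-aligned, and
\begin{equation}\label{e_tr}
\frac{\tr M(Y)}{\mu^2}\lesssim\frac{M(Y)e\cdot e}{(\theta(Y)\cdot e)^2}+\frac{K^{62}}{\mu^2}\tr(\Pi M(Y)).
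\end{equation}
\end{lemma}

\begin{proof}
Write $t=\theta\cdot\nu$, so that $\theta=t\nu+O(\lambda^{0.99})$ on $\B(Z,\varrho)$. Then $|\theta(Y)\cdot e|\leqslant5\mu|e\cdot\nu|$, and in particular $|e\cdot\nu|\geqslant K^{-31}/5$. Together with $(e\cdot\nu)^2M\nu\cdot\nu\leqslant2Me\cdot e+2\tr(\Pi M)$, this gives \eqref{e_tr}.

By \eqref{e_rank}, $\int_{S(Z)}M\nu\cdot\nu\gtrsim\epsilon\mu$. By Lemma \ref{l_mon}(ii), the oscillation of $t$ on $S(Z)$ is then $\gtrsim\epsilon\mu$. Changing the sign of $\nu$ if necessary, we find $Y_1\in\B(Z,1)$ with $t(Y_1)-t(Y)\gtrsim\epsilon\mu$. The point $Y_2=Y+3e/(e\cdot\nu)$ lies in $\B(Z,\varrho)$, and $(Y_2-Y_1)\cdot\nu\geqslant1$. The monotonicity of $\theta$ gives $t(Y_2)\geqslant t(Y_1)-C\varrho\lambda^{0.99}$. Hence
$$ |\theta(Y_2)\cdot e-\theta(Y)\cdot e|\gtrsim\epsilon\mu|e\cdot\nu|\gtrsim\epsilon|\theta(Y)\cdot e|. $$
If $c_1$ is small, some point $Y'$ of the segment $[Y,Y_2]$ therefore satisfies the first condition in \eqref{e_al} with $\eta=c_1\epsilon\leqslant\frac12$. At this point $t(Y')=\alpha t(Y)+O(K^{31}\lambda^{0.99})$, which gives the second condition.
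\end{proof}

The logarithmic gain comes from the next lemma.

\begin{lemma}\label{l_few}
Let $cK^{-2}\leqslant\eta\leqslant\frac12$ and let $T\subset S$ be a Borel set of $(\eta,e)$-aligned points. Suppose that $|\theta\cdot e|\geqslant\gamma$ on $T$ and that $T$ has width at most $\ell$ in the direction $Je$. Then
$$ \int_T\frac{Me\cdot e}{(\theta\cdot e)^2}\,dY\lesssim\frac\ell\gamma\cdot\frac{\lambda\mu(\log K)^2}{\eta K^2}. $$
\end{lemma}

\begin{proof}
We may assume that $\alpha$ is the same for all points of $T$. Write $Y=ae+bJe+y$, where $y$ lies in the symplectic plane $H=\{e,Je\}^\perp$. Then $\theta\cdot e=\partial_e\Phi-b$. The map $(a,b,y)\mapsto(\vartheta,b,y)$, with $\vartheta=\theta\cdot e$, is injective and has Jacobian $Me\cdot e$. So the integral equals $\iint|F_{\vartheta,b}|\,\vartheta^{-2}d\vartheta\,db$, where $F_{\vartheta,b}\subset H$ is the slice of the image of $T$. It suffices to prove, for a nonempty slice $F=F_{\vartheta,b}$, that
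\begin{equation}\label{e_slice}
|F|\lesssim\frac{\lambda\mu(\log K)^2}{\eta K^2}.
\end{equation}

Consider the partial Legendre transforms
$$ \psi_j(y):=\inf_{a\in\R}\big[\Phi(ae+bJe+y)-(\alpha^j\vartheta+b)a\big],\qquad j=0,1. $$
For $y\in F$, the infima are attained at the corresponding points $Y\in T$ and $Y'$. Thus the $\psi_j$ are finite convex functions on $H$. They are differentiable at each $y\in F$, since a smooth function touches them from above there. Moreover, $\nabla\psi_0+Jy$ and $\nabla\psi_1+Jy$ are the projections on $H$ of $\theta(Y)$ and $\theta(Y')$. Hence, on $F$,
\begin{equation}\label{e_psi}
|\nabla\psi_j+Jy|\leqslant7\mu,\qquad\big|\alpha(\nabla\psi_0+Jy)-(\nabla\psi_1+Jy)\big|\leqslant\lambda^{0.995}.
\end{equation}
By Lemma \ref{l_tri} applied to $\psi_0$, the set $F$ lies in a strip of width $O(\mu)$. It is therefore covered by $O(\lambda/\mu)$ discs of radius $\mu$.

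Let $D=\B(y_0,\mu)$ be one of these discs. Let $\hat\psi_j$ be the supremum of the affine functions tangent to $\psi_j$ at the points of $F\cap D$. It has the same gradient as $\psi_j$ at these points. By \eqref{e_psi}, the functions
$$ \tilde\psi_j(x):=\mu^{-2}\hat\psi_j(y_0+\mu x)+\mu^{-1}Jy_0\cdot x $$
are convex and $8$-Lipschitz. So $G:=(\alpha\tilde\psi_0-\tilde\psi_1)/(1-\alpha)$ is a difference of convex $C/\eta$-Lipschitz functions. When $y_0+\mu x\in F\cap D$, \eqref{e_psi} gives
$$ |\nabla G(x)-Jx|\leqslant\frac{\lambda^{0.995}}{\eta\mu}\leqslant\lambda^{-0.004}. $$
Lemma \ref{l_frob}, with $k\sim K$, yields $|F\cap D|\lesssim\mu^2(\log K)^2/(\eta K^2)$. Summing over the discs proves \eqref{e_slice}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p_ab}(iii)]
We cut $S$ into a few pieces on which $\ell\lesssim\gamma$. Set $S_0=S$. Given the compact set $S_j$, let
$$ \delta_j:=\sup\{|\theta(Y)\cdot v|:\ Y\in S_j,\ v\in S_j-S_j\}, $$
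with $\delta_j=0$ if $S_j$ is empty. If $\delta_j\leqslant\mu^2K^{-2}$, we stop and put $S_*=S_j$. Otherwise, we choose in $S_j-S_j$ a basis $(v_{j,i})_i$ of its linear span, of maximal volume. By Cramer's rule, every vector of $S_j-S_j$ has coordinates in $[-1,1]$ in this basis. Put
$$ S_{j+1}:=\{Y\in S_j:\ |\theta(Y)\cdot v_{j,i}|\leqslant\delta_j/8\ \text{ for all }i\}. $$
Then $\delta_{j+1}\leqslant\delta_j/2$. As $\delta_0\leqslant16\lambda\mu$, the process stops after $O(\log K)$ steps.

The set $S\setminus S_*$ is thus the union of $O(\log K)$ Borel sets $T_{j,i}\subset S_j$. With $e_{j,i}=v_{j,i}/|v_{j,i}|$, we have on $T_{j,i}$
$$ |\theta\cdot e_{j,i}|\geqslant\frac{\delta_j}{8|v_{j,i}|}\geqslant\mu K^{-31}. $$
By Lemma \ref{l_tri}, the width of $T_{j,i}$ in the direction $Je_{j,i}$ is at most $6\delta_j/|v_{j,i}|$.

Next we estimate the part $\sB_*(Z):=\mu^{-2}\int_{S_*\cap\B(Z,1)}\tr M$ of $\sB$. In $\R^4$ one has
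$$ |u\wedge v\wedge w|=|\sigma(u,v)w+\sigma(v,w)u+\sigma(w,u)v|, $$
because the trilinear alternating map on the right sends the standard basis of $\Lambda^3\R^4$ to an orthonormal basis. By Lemma \ref{l_tri}, any four points of $S_*$ therefore span a three-dimensional volume $O(\lambda\mu^2K^{-2})$. The projection of $S_*$ on any hyperplane obeys the same bound, as one sees by choosing a simplex of maximal volume in it. Lemma \ref{l_mon}(ii) now gives
\begin{equation}\label{e_rem}
\int\sB\,\sB_*\,dZ\lesssim\mu^{-3}\int_{S_*}\tr M\lesssim\lambda K^{-2}.
\end{equation}

Let $T^\epsilon_{j,i}$ be the set of $(c_1\epsilon,e_{j,i})$-aligned points of $T_{j,i}$. For $Z\in\mathcal Z_\epsilon$, Lemma \ref{l_al} and \eqref{e_rank} give
$$ \sB(Z)\lesssim\sum_{j,i}\int_{T^\epsilon_{j,i}\cap\B(Z,1)}\frac{Me_{j,i}\cdot e_{j,i}}{(\theta\cdot e_{j,i})^2}\,dY+\sB_*(Z)+\lambda^{-1.3}. $$
We multiply by $\sa\lesssim\sB\sim\epsilon/\mu$ and integrate over $\mathcal Z_\epsilon$. By Lemma \ref{l_few}, \eqref{e_rem} and \eqref{e_basic},
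$$ \int_{\mathcal Z_\epsilon}\sa\sB\lesssim\frac\epsilon\mu\cdot\log K\cdot\frac{\lambda\mu(\log K)^2}{\epsilon K^2}+\frac\lambda{K^2}+\lambda^{0.7}\lesssim\frac{\lambda(\log K)^3}{K^2}. $$
Summing over the $O(\log K)$ values of $\epsilon$ and recalling Lemma \ref{l_rank}, we obtain (iii).
\end{proof}

\section{Construction of the extremal sets}\label{s_low}

In this section we prove Theorem \ref{thm_main}(ii). In complex notation, $e^{|z|^2/2}\T a(z)=\int a(w)e^{-|w|^2/2+\bar z\cdot w}dw$ is antiholomorphic. The mean value inequality, applied to its product with $e^{-\bar z\cdot z_0}$, gives
$$ |\T a(z_0)|^2\lesssim\int_{\B(z_0,1)}|\T a|^2. $$
The theorem therefore follows from the next proposition.

\begin{proposition}\label{p_low}
For large $R$ there are $\epsilon\sim(\log R)^{-2}$, a convex set $E\subset\B(0,CR)$, and at least $cR^{2d-2}/\epsilon$ points $z$ at mutual distances larger than $2$, such that $1.1R\leqslant|z|\leqslant1.9R$ and $|\T\one_E(z)|\geqslant c\,\epsilon R^{-2}$.
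\end{proposition}

\begin{proof}
\emph{Step 1: the set.} Let $\Lambda$ be a large constant, to be fixed in Step 3. Let $k$ be the largest integer with $2^k\leqslant R/\Lambda$, and put $\epsilon=k^{-2}$. Let $a=a(d)>0$ be small. We rescale the function of Lemma \ref{l_bal} to $a^2G(\cdot/a)$ and add $d-1$ copies of it, one in each symplectic coordinate plane. This gives a smooth function on $\R^{2d-2}$, still called $G$, with
$$ |\nabla G|\lesssim1,\qquad|D^2G|\lesssim k^2. $$
It comes with $4^{k(d-1)}$ disjoint cubes of side $\gtrsim\Lambda/R$, contained in $[-a,a]^{2d-2}$. On the cube with center $y_0$,
\begin{equation}\label{e_flat}
G(y)=G(y_0)-\sigma(y_0,y).
\end{equation}

Let $h$ be the $\epsilon$-periodic function equal to $\frac12t(\epsilon-t)$ on $[0,\epsilon]$. Then $|h'|\leqslant\epsilon/2$ and $h''=-1+\epsilon\sum_{j\in\mathbb Z}\delta_{j\epsilon}$. We use the coordinates $(s,\tau,Y)$ of \eqref{e_coord} and write $X=(s,Y)$. On $U=\{|X-(1,0)|<\frac12\}$, put
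$$ \Gamma(X):=\frac{|X|^2}s-G\Big(\frac Ys\Big),\qquad\phi(X):=|X|^2+c_0\,h(\Gamma(X)). $$
We have $|\nabla\Gamma|\lesssim1$ and $|D^2\Gamma|\lesssim1/\epsilon$, so that $D^2(h\circ\Gamma)\geqslant-C$ in the sense of distributions. Thus $\phi$ is convex for a small constant $c_0=c_0(d)$, and we set
$$ E:=R\cdot\{(s,\tau,Y):\ X\in U,\ \phi(X)<\tau<10\}. $$

For each center $y_0$, consider the points $X_0=s_0(1,y_0)$ such that $1\leqslant s_0\leqslant1+a$ and
$$ \Gamma(X_0)=s_0(1+|y_0|^2)-G(y_0)\in\epsilon\mathbb Z. $$
There are $\gtrsim1/\epsilon$ of them. The corresponding points $z=R(s_0,|X_0|^2,s_0y_0)$ of $\partial E$ number $\gtrsim(R/\Lambda)^{2d-2}/\epsilon$ in all, and their mutual distances are $\gtrsim\Lambda$. They lie in the required shell if $a$ is small. We fix one of them and write $r=Rs_0$.

\emph{Step 2: the contribution of the crease.} We parametrize $\partial E$ near $z$ by $X=X_0+x/R$, with $x\in\R^{2d-1}$. Let $w(x)$ be the corresponding point of $\partial E$, and put
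$$ u(x)=R\big(\phi(X)-\phi(X_0)\big),\qquad\Psi(x)=\sigma(z,w(x)). $$
Let $\zeta$ be a smooth cut-off with values in $[0,1]$, supported in the unit ball and equal to $1$ near zero. Integrating first in $\tau$, we obtain
$$ \T\one_E(z)=\int e^{i\Psi}p\,dx+O(R^{-3}),\qquad p(x)=\zeta(x/k)\,e^{-|x|^2/2}\,b(u(x)), $$
where $b(u)=\int_0^\infty e^{-(u+t)^2/2+irt}dt$. Integration by parts in $t$ shows that $b=\frac ire^{-u^2/2}+O(R^{-2})$ and $b',b''=O(R^{-1})$.

Let $e=X_0/|X_0|$. By homogeneity, $X\cdot\nabla\Gamma=|X|^2/s$. For $|x|\leqslant k$ we therefore have $\partial_e\Gamma\sim1$ and $\Gamma=\Gamma(X_0)+O(k/R)$. So this region meets only the crease $\{\Gamma=\Gamma(X_0)\}$. This crease is a graph $x=v+\gamma(v)e$ over $v\in e^\perp$, with $|\gamma(v)|\lesssim|v|$. Moreover, by \eqref{e_coord},
$$ \partial_e\Psi=r\big(\partial_e\phi(X)-|X_0|\big)=r\big(|X_0|+O(\epsilon)\big)\sim R. $$
Along each line parallel to $e$, the derivative of $\partial_e\Psi$ is $O(1)$ away from the crease. At the crease, $\partial_e\Psi$ has the positive jump $rc_0\epsilon\,\partial_e\Gamma$. Hence $1/\partial_e\Psi$ jumps by $-m(v)$, where $m(v)\sim\epsilon/R$.

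We integrate by parts along these lines:
$$ \int e^{i\Psi}p\,dx=i\int e^{i\Psi}\frac{\partial_ep}{\partial_e\Psi}\,dx+i\int e^{i\Psi}p\;\partial_e\Big(\frac1{\partial_e\Psi}\Big). $$
The first term is $O(R^{-3})$ by one more integration by parts, because $\partial_ep$ and $\partial_e(\partial_ep)$ have total mass $O(R^{-1})$. The absolutely continuous part of the second term is also $O(R^{-3})$. The jump gives
\begin{equation}\label{e_main}
\T\one_E(z)=\frac1r\int_{e^\perp}m(v)\,\zeta(x/k)\,e^{-|w(x)-z|^2/2}\,e^{i\Psi(x)}\,dv+O(R^{-3}),\qquad x=v+\gamma(v)e.
\end{equation}

\emph{Step 3: the phase vanishes.} On the crease we have $h(\Gamma)=0$. There $w=R(s,\tau,Y)$ with $\tau=|X|^2$, so $\tau/s=G(y)+\Gamma(X_0)$, where $y=Y/s$. Consequently
$$ \Psi=R^2ss_0\big(G(y)-G(y_0)+\sigma(y_0,y)\big). $$
If $|v|\leqslant c\Lambda$, then $y$ lies in the cube centered at $y_0$, and $\Psi=0$ by \eqref{e_flat}. Since $|w-z|\sim|v|$, the real part of \eqref{e_main} is at least
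$$ \big(c-Ce^{-c\Lambda^2}\big)\epsilon R^{-2}-O(R^{-3}), $$
with $c$ and $C$ independent of $\Lambda$. We conclude by fixing $\Lambda$ large.
\end{proof}

\appendix

\section{Technical lemmas}\label{s_app}

\subsection{Convex gradients perturbed by a rotation}

\begin{lemma}\label{l_mon}
Let $\Phi$ be smooth on $\R^4$ with $M=D^2\Phi>0$, and let $\theta=\nabla\Phi+JY$. Let $e,Je,f,Jf$ be an orthonormal basis.

(i) $(\theta(Y)-\theta(Y'))\cdot(Y-Y')>0$ for $Y\neq Y'$, and $|\{|\theta|\leqslant\mu\}|\lesssim\mu^4$.

(ii) For every compact set $T$, the integral $\int_TMe\cdot e$ is at most the oscillation of $\theta\cdot e$ on $T$ times the volume of the projection of $T$ on $e^\perp$.

(iii) For Borel functions $F,H\geqslant0$,
$$ \int F(\theta\cdot e,\theta\cdot f,\theta\cdot Jf)\,H(Y\cdot Je)\;Me\cdot e\;dY\leqslant\int_{\R^3}F\int_\R H. $$
\end{lemma}

\begin{proof}
The map $\theta$ is strictly monotone, hence injective, because $J$ is antisymmetric. If $\pm i\kappa_1,\pm i\kappa_2$ are the eigenvalues of $M^{-1/2}JM^{-1/2}$, then
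$$ \det(M+J)=(1+\kappa_1^2)(1+\kappa_2^2)\det M\geqslant\kappa_1^2\kappa_2^2\det M=\det J=1. $$
This proves (i). For (ii), integrate $\partial_e(\theta\cdot e)=Me\cdot e>0$ along the lines parallel to $e$.

For (iii), restrict $\theta$ to a hyperplane on which $Y\cdot Je$ is constant, and project it on the span of $e,f,Jf$. The resulting map is again strictly monotone. Its Jacobian is $\det M'+Me\cdot e\geqslant Me\cdot e$, where $M'$ is the compression of $M$ to that span. The claim follows by a change of variables.
\end{proof}

\begin{lemma}\label{l_tri}
Let $\Phi$ be convex on $\R^{2m}$ and differentiable at the points of a bounded set $T$. Put $\theta=\nabla\Phi+JY$ and $\delta=\sup\{|\theta(Y)\cdot v|:Y\in T,\ v\in T-T\}$. Then
$$ |\sigma(Y_1-Y_0,Y_2-Y_0)|\leqslant3\delta\qquad\text{for all }Y_0,Y_1,Y_2\in T. $$
In particular, suppose that $|\theta|\leqslant\kappa$ on $T$, and let $e$ be the direction of a chord of $T$ of length at least half its diameter. Then $T$ has width at most $12\kappa$ in the direction $Je$.
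\end{lemma}

\begin{proof}
By convexity, $\Phi(Y')-\Phi(Y)\geqslant\theta(Y)\cdot(Y'-Y)-\sigma(Y,Y')$. Add these inequalities along the sides of the triangle $Y_0Y_1Y_2$, in both orientations.
\end{proof}

\subsection{Functions whose gradient is almost a rotation}

The field $Jy$ is not a gradient. The two lemmas below measure how closely the gradient of a difference of convex functions can follow it. They match up to the factor $(\log k)^2$.

\begin{lemma}\label{l_frob}
Let $L\geqslant1$, and let $G$ be the difference of two convex $L$-Lipschitz functions on $\R^2$. Then, for $k\geqslant2$,
$$ \big|\{|y|\leqslant1:\ |\nabla G(y)-Jy|\leqslant2^{-k}\}\big|\lesssim L\,\frac{(\log k)^2}{k^2}. $$
\end{lemma}

\begin{proof}
By mollification and Fatou's lemma, we may assume that $G$ is smooth, at the cost of replacing $k$ by $k-1$. The field $V=J(\nabla G-Jy)$ satisfies
$$ \operatorname{div}V=2,\qquad\int_{\B(0,3)}|DV|\lesssim L. $$
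Let $E_k=\{|y|\leqslant1+1/k:\ |V|\leqslant2^{-k}\}$. It suffices to bound $|E_k|$ when $k$ is a large power of $2$.

Let $4\leqslant A\leqslant k$, let $r=2^{-i}$ with $3k/4\leqslant i<k$, and put
$$ F_r:=\big(A+A^{-1}|DV|\big)\,\one_{\{r/2\leqslant|V|\leqslant Ar\}}. $$
Take $y\in E_k$, so that $|V(y)|\leqslant r/2$. By the divergence theorem, the mean of $|V|$ on the circle $\partial\B(y,r)$ is at least $r$. One of three cases occurs.

- We have $|V|\leqslant Ar$ on the circle. Then $|V|\geqslant r/2$ on a fraction at least $1/(2A)$ of it.

- On the circle, $|V|$ takes a value above $Ar$ and a value below $Ar/2$. Then the integral of $|DV|$ over the part of the circle where $Ar/2\leqslant|V|\leqslant Ar$ is at least $Ar/2$.

- We have $|V|\geqslant Ar/2$ on the circle. Then, on each radius, the integral of $|DV|$ over the part where $r/2\leqslant|V|\leqslant Ar/2$ is at least $Ar/4$.

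In the first two cases the mean of $F_r$ on the circle is $\gtrsim1$. In the third case its mean on each radius is $\gtrsim1$. So there is a probability measure $\pi_r$ on $\B(0,r)$, independent of $y$, such that $F_r*\pi_r\gtrsim1$ on $E_k$. Integrating over $E_k$ gives
$$ |E_k|\lesssim\int_{|y|\leqslant1+2/k}F_r\,dy. $$

We sum over the $k/4$ values of $r$. At a given point, $F_r\neq0$ for only $O(\log k)$ of them. Also, $F_r\neq0$ implies $|V|\leqslant k2^{-3k/4}\leqslant2^{-k/2}$. Hence
$$ k|E_k|\leqslant C_0\log k\,\big(A|E_{k/2}|+L/A\big). $$
The choice $A=k/(8C_0\log k)$ yields
$$ |E_k|\leqslant\tfrac18|E_{k/2}|+CL\,\frac{(\log k)^2}{k^2}, $$
and the lemma follows by induction.
\end{proof}

The construction below is a finite version of those of Alberti \cite{Alberti} and Balogh \cite{Balogh}, with gaps chosen to keep the Hessian small.

\begin{lemma}\label{l_bal}
For every $k\geqslant1$ there is a smooth function $G$ on $\R^2$ with $|\nabla G|\lesssim1$ and $|D^2G|\lesssim k^2$, and there are $4^k$ disjoint squares $Q\subset[-\frac12,\frac12]^2$ of side $\sim2^{-k}$, such that $\nabla G=-Jy_Q$ on each $Q$. Here $y_Q$ is the center of $Q$.
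\end{lemma}

\begin{proof}
Put $b_j=\frac12\max(j^{-2},k^{-1})$ for $1\leqslant j\leqslant k$, so that $\sum b_j\leqslant2$. Generation $0$ consists of $[-\frac12,\frac12]^2$. Cut each square $\hat Q$ of generation $j-1$ into four quarters $\tilde Q$, and shrink each quarter about its center by the factor $1-b_j$. The resulting squares $Q$ form generation $j$, and their side is $\sim2^{-j}$.

Choose $\chi_Q$ supported in the interior of $\tilde Q$ and equal to $1$ on $Q$, with $|\nabla^i\chi_Q|\lesssim(2^j/b_j)^i$ for $i\leqslant2$. Summing over generations $1$ to $k$, set
$$ G(y):=-\sum_Q\chi_Q(y)\,\sigma(y_Q-y_{\hat Q},\,y-y_Q). $$
Generation $j$ contributes $O(2^{-j}/b_j)=O(j^22^{-j})$ to the gradient. The Hessian of the term indexed by $Q$ is $O(b_j^{-2})=O(k^2)$. It is supported in the frame $\tilde Q\setminus Q$, and these frames do not overlap. On a square $Q$ of generation $k$, the gradients telescope to $-Jy_Q$.
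\end{proof}

\end{document}
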